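\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{obs}{Observation}
\def\F{\mathbb{F}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}

\title{Remark on cyclic words and Hilbert's tenth problem in three unknowns over $k[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Ever since Hilbert's tenth problem received a negative answer, it has been asked how few unknowns will produce undecidability. For unknowns ranging over the positive integers, Matiyasevich and Robinson \cite{MR} reached thirteen and Matiyasevich nine \cite{jones}, and it is an old guess that three should be enough (see the introduction to \cite{sun}). An equation in three unknowns defines a surface, so this is the first case beyond curves.

The same question arises for the polynomial ring $k[t]$ over a finite field, where the {\em monic} polynomials take the place of the positive integers. Denef \cite{denef} proved that Hilbert's tenth problem for $k[t]$ is undecidable, and a theorem of Demeyer \cite{demeyer} implies that some fixed number of unknowns suffices. Related recent results are \cite{PV} for global function fields and \cite{sun27} for $\mathbb{Q}$. We know of no undecidability theorem in any of these settings that reaches surfaces. This paper settles the question of three unknowns for $k[t]$, and does so with a single rational surface:
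\begin{quote}
Let $k$ be a finite field with more than two elements. There is a polynomial $F\in k[t][U,W,Z]$, of degree one in $Z$, such that no algorithm decides, given a monic $A\in k[t]$, whether
$$F(U,AW,Z)=0$$
has a solution in monic polynomials $U,W,Z$.
\end{quote}
In fact, we can prescribe the projection of the monic points to the $W$-axis quite freely. The precise statement is Observation 5.

The proof rests on a dictionary familiar from the theory of cyclic codes \cite{MS}. If $P$ is a power of the characteristic, the $P$-th power map modulo $t^{P^L-1}-1$ rotates the base $P$ digits of exponents. Hence
\begin{quote}
a solution of $e^P\equiv e$ $\Rightarrow$ a set of cyclic words of length $L$.
\end{quote}
Certain multiples of $e/(t^{P^L-1}-1)$ then test the first few letters of these words, with the effect that
\begin{quote}
small fractional parts $\Rightarrow$ the set is closed under rewriting rules.
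\end{quote}
What keeps the number of unknowns down is that, in positive characteristic, any finite number of these conditions can be merged into one: a single congruence in one variable should have a root of small degree. Over $\mathbb{Z}$, small roots of congruences were used by Manders and Adleman \cite{MA} to prove NP-completeness. Here the modulus runs through a one-parameter family, and the small root records a whole computation.

The limits of the result should be made clear. The Frobenius map is used throughout, and nothing is claimed for the positive integers. Monicity supplies an inequality of degrees, as positivity supplies an inequality of sizes in \cite{MR}, and we do not settle the problem for three {\em unrestricted} polynomial unknowns. For $k=\F_2$, where monicity carries no sign, we obtain undecidability only when that inequality is imposed separately. Equations in two unknowns are not discussed.

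\section{Brief review}

Let $k$ be a finite field of characteristic $p$ and $R=k[t]$. Fix a set $\cN$ of positive integers such that a deterministic Turing machine can decide whether $n\in\cN$ using $O(n)$ cells of tape, $n$ being given in unary.

The implied constant can be removed by enlarging the tape alphabet (\cite{HU}, chapter 12), so we may take the machine in the following form. It has a tape alphabet $\Sigma$ containing $0$ and $\#$, and a disjoint set of states $S$ containing $s_0$, $s_1$ and $r$. The tape is a circle. Exactly one cell carries $\#$, which serves as both end markers and is never erased or written elsewhere. In state $s_0$ the machine moves right over zeros without changing them, passes to $s_1$ on reaching $\#$, and has no move on any other symbol. No other transition leads to $s_0$. In state $r$ there is no move. When started in state $s_0$ just to the right of $\#$, on a tape whose remaining $n+1$ cells carry $0$, the machine reaches $r$ if and only if $n\notin\cN$.

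We recall Post's translation of this into rewriting \cite{post}. A {\em configuration} is a cyclic word of length $n+3$ in $\Sigma\cup S$ with exactly one letter from $S$ and exactly one $\#$. The state is written just before the scanned symbol. A transition that reads $a$ in state $s$, writes $a'$ and enters $s'$ gives the {\em rules}
$$s\,a\,c\ \rightarrow\ a'\,s'\,c \qquad\mbox{or}\qquad c\,s\,a\ \rightarrow\ s'\,c\,a' \qquad (c\in\Sigma),$$
according as the head moves right or left. Applied in either direction, a rule takes configurations to configurations. Let $\cC_n$ be the set of cyclic words obtained from the initial configuration
$$\omega_n=\#\,s_0\,0^{n+1}$$
by applying rules any number of times in either direction.

A configuration has at most one forward move. Thus, having a common descendant is an equivalence relation, and every word of $\cC_n$ has a descendant in common with $\omega_n$. In particular, a word of $\cC_n$ with no forward move is itself a descendant of $\omega_n$. This applies to any word of $\cC_n$ that contains $r$. Next, consider a configuration other than $\omega_n$ that contains the block $\#s_00$. Its tape carries a symbol different from $0$ and $\#$, and the machine runs into such a symbol and stops in state $s_0$. The word where it stops is not a descendant of $\omega_n$, since the descendants in state $s_0$ have only $0$ and $\#$ on the tape. So we have:

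\begin{obs}
The letter $r$ occurs in some word of $\cC_n$ if and only if $n\notin\cN$. The only word of $\cC_n$ containing the block $\#s_00$ is $\omega_n$.
\end{obs}

Let $M$ be the number of rules plus $|\Sigma|^2+1$. Choose a power $P$ of $p$ with
$$P\geq 2|\Sigma\cup S|,\qquad P^2\geq M,$$
and put $Q=P^3$. Note that $P\geq 10$. We identify the letters of $\Sigma\cup S$ with distinct {\em even} digits in $\{0,1,\ldots,P-2\}$, the letter $0$ with the digit $0$, and read words as integers in base $P$. A three-letter word containing a state is then an integer $b$ with $1\leq b\leq Q-2$, and $b+1$ is a three-digit word whose last digit is odd.

The machine will enter only through the following list of polynomials $\phi_0,\ldots,\phi_{M-1}\in Y\F_p[Y]$:
\begin{quote}
$\phi_0=Y^{b_0}$, where $b_0$ is the word $\#s_00$;

$Y^b-Y^{b'}$, for each rule $b\rightarrow b'$;

$Y^b$, for each word $b=rac$ with $a,c\in\Sigma$.
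\end{quote}

Finally, we say that a series $\zeta=\sum_j\zeta_jt^{-j}\in k((1/t))$ {\em has gap $N$} if
$$\zeta_1=\zeta_2=\cdots=\zeta_N=0.$$
This means that $\zeta$ differs from an element of $R$ by a series of degree $<-N$. (The degree of $0$ is $-\infty$.) For $0\leq a<Q$ we have $t^a\zeta^Q=\sum_j\zeta_j^Qt^{a-Qj}$, and the exponent $a-Qj$ lies in $[-QN,-1]$ exactly when $1\leq j\leq N$. Hence
\begin{equation}\label{gap}
t^a\zeta^Q \mbox{ has gap } QN \iff \zeta \mbox{ has gap } N\qquad (0\leq a<Q).
\end{equation}
Similarly, $\zeta^P$ has gap $QN$ if and only if $\zeta$ has gap $P^2N$.

\section{Beginning the reduction}

Put $h=t^{P-1}-1$, and define
$$Y=t+(t^P-t)W=t(1+hW),$$
$$g=t^{-1}Y^Q-1,\qquad \rho=\frac{Y^{P-1}-1}{h},\qquad \psi_\alpha=t^{-1}\phi_\alpha(Y)\quad (0\leq\alpha<M).$$
Since $t$ divides $Y$ and $Y\equiv t \bmod h$, all of these lie in $\F_p[t][W]$. We use the same letters for their values at a monic $W\in R$. Then $Y$ is monic of some degree $N\geq P$, the polynomial $g$ is monic, and $\deg\rho=(P-1)(N-1)$. Both $g$ and $\rho$ are prime to $Y$, because $g\equiv h\rho\equiv -1\bmod Y$. The values of interest are
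$$W_n=\frac{t^{P^n}-t}{t^P-t}\qquad (n\geq 1),$$
for which $Y=t^{P^n}$.

Suppose first that $W=W_n$, so that $N=P^n$ and $g=t^\nu-1$ with $\nu=P^{n+3}-1$. A class $e$ modulo $g$ has a unique representative $\sum_{j=1}^{\nu}w(j)t^{\nu-j}$. Extend $w$ to a function $\mathbb{Z}/\nu\rightarrow k$. Then
$$\xi:=e/g\equiv\sum_{j\geq 1}w(j)t^{-j}\pmod R.$$
As $e\equiv\sum_{j \bmod \nu}w(j)t^{-j}$ modulo $g$, we have
$$e^P\equiv e \pmod g\iff w(Pj)=w(j)^P\ \mbox{ for all } j.$$
Regard $w$ as a function on strings of $n+3$ digits. Multiplication by $P$ modulo $\nu$ rotates such a string. So if $e^P\equiv e$, the support of $w$ is a set of cyclic words. Conversely, a rotation-invariant $w$ with values in $\{0,1\}$ gives a solution of $e^P\equiv e$.

For $1\leq b<Q$ and $0\leq i<N$, write $b|i=bN+i$ for the string made of the three digits of $b$ followed by the $n$ digits of $i$. Since $t^{-1}Y^b=t^{bN-1}$,
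\begin{equation}\label{coef}
\mbox{the coefficient of } t^{-i-1} \mbox{ in } t^{-1}Y^b\xi \mbox{ is } w(b|i).
\end{equation}
Consider now the series
\begin{equation}\label{list}
\psi_0\xi-t^{-1},\qquad \psi_\alpha\xi\ \ (1\leq\alpha<M),\qquad t^{-1}Y\xi,\qquad Y\psi_\alpha\xi\ \ (0\leq\alpha<M).
\end{equation}
The last two kinds are included only because they will appear as by-products in the next section. By (\ref{coef}), the series of the first two kinds all have gap $N$ exactly when, for every $0\leq i<N$,
\begin{quote}
(a) $w(b_0|i)$ is $1$ for $i=0$ and is $0$ otherwise;

(b) $w(b|i)=w(b'|i)$ for each rule $b\rightarrow b'$;

(c) $w(b|i)=0$ for each $b=rac$ with $a,c\in\Sigma$.
\end{quote}

Assume that $e^P\equiv e$ and that these conditions hold. The support of $w$ contains $\omega_n$ by (a). Any block of three letters can be rotated to the front, so (b) shows that the support contains all of $\cC_n$, and (c) shows that no word of $\cC_n$ contains $r$. Therefore $n\in\cN$.

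In the other direction, let $n\in\cN$. Define $w$ to be $1$ on the strings that represent words of $\cC_n$, and $0$ elsewhere. This is well defined modulo $\nu$, since the only two strings identified modulo $\nu$ are constant, and a configuration is not constant. Condition (b) holds by the definition of $\cC_n$, while (a) and (c) follow from Observation 1. By (\ref{coef}), the coefficients of $t^{-1},\ldots,t^{-N}$ in the series of the last two kinds involve only the values $w(1|i)$ and $w((b+1)|i)$, where $b$ is a three-letter word in $\Sigma\cup S$. These strings contain an odd digit, so the values vanish. This proves:

\begin{obs}
Let $W=W_n$. Then $n\in\cN$ if and only if there is an $e\in R$ with $e^P\equiv e \bmod g$ such that, for $\xi=e/g$, all the series (\ref{list}) have gap $N$.
\end{obs}

We also need to recognize the $W_n$ among all monic polynomials. The use of ramification to single out Frobenius powers of $t$ goes back to Pheidas \cite{pheidas}, and the count below is the usual one from the polynomial $abc$ theorem \cite{mason}.

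If $W=W_n$, then $Y^{P-1}-1=h^{P^n}$, so $\rho=h^{P^n-1}$ is a $(P-1)$-th power. Conversely, let $W$ be monic and suppose that $\rho=u^{P-1}$ with $u\in R$. Write $Y=V^{p^j}$ with $V\in R$ monic of degree $d$ and $V'\neq 0$. We get
$$(V^{P-1}-1)^{p^j}=hu^{P-1}.$$
So $V^{P-1}-1$ vanishes at the $P-1$ roots of $h$, and each of its other roots in $\bar k$ has multiplicity divisible by $P-1$. The number $z$ of its distinct roots therefore satisfies
$$z\leq (P-1)+(d-1).$$
On the other hand, $V^{P-1}-1$ is the product of the pairwise coprime polynomials $V-\epsilon$ with $\epsilon^{P-1}=1$. A root of multiplicity $\mu$ is thus a root of $V'$ of multiplicity at least $\mu-1$, whence
$$(P-1)d-z\leq d-1.$$
Together these give $(P-1)(d-1)\leq 2(d-1)$, so $d=1$. Since $t$ divides $Y$, we have $V=t$. Finally $t^{p^j}\equiv t \bmod (t^P-t)$ forces $p^j=P^n$, and $n\geq 1$ because $N\geq P$.

\begin{obs}
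A monic $W\in R$ is one of the $W_n$ if and only if $\rho$ is a $(P-1)$-th power in $R$.
\end{obs}

\section{Three unknowns and undecidability}

It remains to store $e$, the root $u$ of $\rho$, and all the gap conditions in a single unknown. Define elements of $\F_p[t][W]$ by
$$D=Y^{Q+P},\qquad G=g^QD,\qquad H=G/Y^Q=g^QY^P,$$
$$f=t^{-1}Y^Q+g\sum_{\alpha=0}^{M-1}t^{\alpha P+2}\psi_\alpha^Q.$$
Note that $f\equiv 1 \bmod g$, and that $t^{2-Q}G$ also lies in $\F_p[t][W]$. For a new variable $x$, set $X=x-t^{2-Q}G$ and
$$\Psi=D\bigl(X^P-(Df)^{P-1}X\bigr)+g^Q\bigl(X^{P-1}-g^{Q(P-1)}\rho^P\bigr)\ \in\ \F_p[t][W,x].$$

Let $W\in R$ be any monic polynomial, and let $x\in R$. Since $g$ and $D$ are coprime, $G$ divides $\Psi$ if and only if
\begin{equation}\label{cong}
X^P\equiv (Df)^{P-1}X \pmod{g^Q},\qquad X^{P-1}\equiv g^{Q(P-1)}\rho^P \pmod D.
\end{equation}
We claim that (\ref{cong}) holds if and only if
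\begin{equation}\label{crt}
X\equiv Dfe^Q+g^Qu^P \pmod G
\end{equation}
for some $e,u\in R$ satisfying
\begin{equation}\label{eu}
e^P\equiv e \pmod g,\qquad u^{P-1}\equiv\rho \pmod{Y^{P^2+1}}.
\end{equation}
Indeed, raising the two congruences (\ref{eu}) to the powers $Q$ and $P$ respectively gives $(e^Q)^P\equiv e^Q \bmod g^Q$ and $(u^P)^{P-1}\equiv\rho^P \bmod D$, so that (\ref{crt}) implies (\ref{cong}). Conversely, assume (\ref{cong}). Since $Df$ is invertible modulo $g^Q$ and $g^Q\rho$ is invertible modulo $D$, we can choose
$$e\equiv X/(Df) \pmod{g^Q},\qquad u\equiv X/(g^Q\rho) \pmod D.$$
Then $e^P\equiv e$, and hence $e^Q\equiv e$, modulo $g^Q$. Also $u^{P-1}\equiv\rho$, and hence $u^P\equiv\rho u$, modulo $D$. This gives both (\ref{crt}) and (\ref{eu}), proving the claim. The right side of (\ref{crt}) depends modulo $G$ only on $e \bmod g$ and $u \bmod Y^{P^2+1}$, so we may always take $\deg u<(P^2+1)N$.

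Put $\xi=e/g$ and $\eta=u/Y^{P^2+1}$. After division by $G$, the congruence (\ref{crt}) reads
$$x/G\equiv\Theta \pmod R,\qquad\mbox{where}\qquad \Theta=f\xi^Q+\eta^P+t^{2-Q}.$$
Here $G\Theta\in R$ and $\deg H=\deg G-QN$. So for given $e$ and $u$, there is an $x$ satisfying (\ref{crt}) with $\deg x<\deg H$ exactly when $\Theta$ has gap $QN$.

Now substitute the definition of $f$ and use $g=t^{-1}Y^Q-1$. The result is
\begin{align*}
\Theta=\eta^P&+t^{Q-1}(t^{-1}Y\xi)^Q+\sum_{\alpha=0}^{M-1}t^{\alpha P+1}(Y\psi_\alpha\xi)^Q\\
&-t^2(\psi_0\xi-t^{-1})^Q-\sum_{\alpha=1}^{M-1}t^{\alpha P+2}(\psi_\alpha\xi)^Q.
\end{align*}
The integers $Q-1$, $\alpha P+1$ and $\alpha P+2$ are distinct, lie between $0$ and $Q-1$, and are not divisible by $P$. Every exponent in $\eta^P$ is divisible by $P$. Thus no power of $t$ occurs in two different summands, whatever the value of $W$. By (\ref{gap}), $\Theta$ has gap $QN$ if and only if all the series (\ref{list}) have gap $N$ and $\eta$ has gap $P^2N$. With our choice of $u$, the last condition just says that $\deg u<N$.

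Suppose then that $G$ divides $\Psi$ for some $x$ with $\deg x<\deg H$. We obtain $e$ and $u$ as in (\ref{eu}) with $\deg u<N$. The polynomial $u^{P-1}-\rho$ has degree at most $(P-1)(N-1)$ and is divisible by $Y^{P^2+1}$, so it is zero. Observation 3 gives $W=W_n$ for some $n$. Since the series (\ref{list}) have gap $N$, Observation 2 gives $n\in\cN$.

Conversely, let $W=W_n$ with $n\in\cN$. Take $e$ from Observation 2 and $u=h^{(N-1)/(P-1)}$, which has degree $N-1$. Then (\ref{eu}) holds and $\Theta$ has gap $QN$, so a suitable $x$ exists. For every finite field $k$, we have arrived at:

\begin{obs}
Let $W\in R$ be monic. There is an $x\in R$ with
$$G(W)\mid\Psi(W,x)\qquad\mbox{and}\qquad \deg x<\deg H(W)$$
if and only if $W=W_n$ for some $n\in\cN$.
\end{obs}

Over the integers, a divisibility and an inequality can be expressed together by one positive unknown \cite{MR}. One monic unknown does the same here.

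\begin{obs}
Suppose $k$ has more than two elements.

(i) For every set $\cN$ as in section 1, there are a power $P$ of $p$ and a polynomial $F\in k[t][U,W,Z]$, of degree one in $Z$, such that the $W$-coordinates of the monic solutions of $F=0$ are exactly
$$\frac{t^{P^n}-t}{t^P-t},\qquad n\in\cN.$$

(ii) For a suitable $\cN$, no algorithm decides, given a monic $A\in k[t]$, whether $F(U,AW,Z)=0$ has a solution in monic polynomials. In particular, Hilbert's tenth problem over $k[t]$ in three monic unknowns is undecidable.
\end{obs}

{\em Proof.}
(i) Choose $\lambda\in k$ different from $0$ and $1$, and a positive integer $m$ such that $2m$ exceeds the total degree of $\Psi$ in $t,W,x$. Substitute $x=U-H$ and define
$$\Lambda=H^{2m}+\lambda t x^{2m},\qquad F=G\cdot(Z-\Lambda)-\Psi.$$
Let $U$ and $W$ be monic, so that $H$ is monic as well. If $\deg x<\deg H$, then $\Lambda$ is monic of degree $2m\deg H$. If $\deg x\geq\deg H$, then $U$ and $H$ have different degrees, so $x$ has leading coefficient $\pm1$. In that case $\Lambda$ has degree $2m\deg x+1$ and leading coefficient $\lambda$. Each of $t,W,x$ has degree at most $\mu=\max(\deg H,\deg x)$, so in both cases
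$$\deg\Psi<2m\mu\leq\deg\Lambda.$$
The equation $F=0$ says that $Z=\Lambda+\Psi/G$. This is a polynomial exactly when $G$ divides $\Psi$, and it then has the same leading term as $\Lambda$. Hence a monic $Z$ with $F=0$ exists if and only if $G\mid\Psi$ and $\deg x<\deg H$. Every $x$ with $\deg x<\deg H$ comes from a monic $U$, namely $U=x+H$. So (i) follows from Observation 4.

(ii) Fix a recursively enumerable set $E$ of prime numbers that is not recursive, and a Turing machine that halts on the unary input $\ell$ exactly when $\ell\in E$. Let $\cN$ consist of the prime powers $n=\ell^j$, $j\geq 1$, such that this machine halts on $\ell$ within $n$ steps. Membership in $\cN$ can be decided in $O(n)$ cells, and a prime $\ell$ lies in $E$ if and only if it divides an element of $\cN$.

Take $F$ from (i). The equation $F(U,W_\ell W,Z)=0$ has a monic solution exactly when $W_\ell$ divides $W_n$ for some $n\in\cN$. But $t^{P^\ell}-t$ divides $t^{P^n}-t$ if and only if $\ell$ divides $n$. So the equation has a monic solution if and only if $\ell\in E$.
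$\Box$

\medskip

For $k=\F_2$, the same choice of $\cN$ in Observation 4 shows that one cannot decide, given a monic $A$, whether $G(W)Z=\Psi(W,x)$ has a solution with $W$ a nonzero multiple of $A$ and $\deg x<\deg H(W)$.

The polynomials $A$ for which the equation in (ii) is solvable can be listed by searching. It follows that those for which it is unsolvable cannot be listed. Thus, on this one surface, no effectively given family of obstructions, each verifiable by a finite computation, accounts for all the congruence conditions that fail to contain a monic point. For the same reason, the degree of the smallest solution is not bounded by any computable function of $\deg A$.

\end{document}
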